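\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\pma}{p_{\mathrm{MA}}}

\title{\textbf{Sampling for match-adaptive randomization inference: polynomial time on one score, hardness on two covariates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Match-adaptive randomization inference uses the distribution of treatment given the optimal match. Pimentel and Yu characterized this distribution for pairs matched on one score, using algorithms that can take exponential time. We show that the boundary of efficient sampling lies between one matching variable and two. For pairs matched on one score, exact sampling takes expected polynomial time, for all fixed scores and treatment probabilities. For full matching and matching with multiple controls on one score, we give a polynomial-time test that is valid in finite samples and approximates the match-adaptive p-value to any prescribed mean accuracy. Averaging over the observed treatment is necessary: in the worst case it is NP-hard to tell a p-value of $1$ from one of at most $2^{-\sqrt N}$, where $N$ is the sample size. For Euclidean or Mahalanobis matching on two covariates, even very rough sampling is hard on average over treatment, under a standard assumption about lattice problems.
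\emph{Keywords:} matching, causal inference, permutation test, full matching, average-case complexity.
\end{abstract}

\section{Introduction}

A matched observational study is usually analyzed by permuting treatment within matched sets. The sets, however, were chosen using the observed treatment, and many permutations would have led to different sets. A test that conditions on the match should use only the permutations that reproduce it.

\citet{py} made this idea operational under the name match-adaptive randomization inference. Their main result identifies the permutations that reproduce an optimal pair match on absolute differences in one score, and it yields a test with finite-sample Type I error control. Their algorithm enumerates permutations, at a cost that can grow exponentially. They also describe a rejection sampler, without bounding its cost. They list multiple controls, full matching and Mahalanobis distances as directions for future work.

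Ideally one could sample from the conditional distribution in polynomial time for all these designs and distances. For matching on one score, we obtain an exact sampler for pairs (Proposition \ref{prop:pairs}), and an approximate sampler and a valid test for the other designs (Proposition \ref{prop:general}). The guarantees on time or accuracy average over treatment but assume nothing about the distribution of covariates. We then show that neither restriction can be removed under standard complexity assumptions. Without averaging, the problem is NP-hard already for propensity score pairs (Proposition \ref{prop:worst}). With two covariates, it remains hard after averaging (Proposition \ref{prop:plane}).

\section{Background and literature review}

\subsection{Inference after inexact matching}

Inexact matching can cause persistent bias \citep{savje} and invalidate uniform permutation tests \citep{guo}. \citet{ph} adjusted permutation probabilities for propensity score differences and gave the name $Z$-dependence to the remaining dependence of the match on treatment; see also \citet{pashley}. Two later approaches avoid the conditional distribution of treatment. \citet{li} permutes random potential outcomes instead. \citet{jin} proves asymptotic validity of the uniform test after quadratic-distance matching on at most three covariates, under super-population sampling and smoothness conditions. We keep covariates and potential outcomes fixed, as in \citet{py}, which is the closest earlier work.

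\subsection{Computational tools}

We take the notions of connected component and meta-component, and the use of rejection sampling, from \citet{py}. Our running time bound is a double count, similar in spirit to the sampling lemma of \citet{gw}. Our test for general designs uses conditional sequential Monte Carlo \citep{adh}. Obtaining a valid p-value by inserting the observed data into a simulation goes back to \citet{bc} and, for importance sampling, \citet{harrison}. The result for two covariates embeds the hash function of \citet{ajtai} in a matching problem. It masks partial sums with random pads, a device from randomized encodings \citep{aik}.

\section{Formal framework}

\subsection{Setup and matched designs}

There are $N\ge2$ units. We condition throughout on $\mathcal F$, their covariates and potential outcomes. The treatments $Z_i\in\{0,1\}$ are independent, with known probabilities $\lambda_i\in(0,1)$. For an assignment $\xi$ to a set $S$ of units, write $\omega(\xi)=\PP(\Z_S=\xi)$. The symmetric distance $d(i,j)\ge0$ is fixed given $\mathcal F$. A fitted score is therefore allowed if it comes from separate data.

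A match is a set of treated--control edges forming disjoint stars, the matched sets. We consider three designs, each with or without a caliper on $d$.
\begin{itemize}
\item \emph{Pair matching} forms as many pairs as possible and, subject to that, minimizes total distance.
\item \emph{Matching with multiple controls} gives every treated unit between $k_1\ge1$ and $k_2$ controls and uses each control at most once. It minimizes total distance plus a fixed nonnegative penalty per unused control.
\item \emph{Full matching} uses every unit, possibly with a bound on set size, and minimizes total distance.
\end{itemize}
These are network flow problems \citep{r89,r91}. If no match is feasible, no test is run, and we count its time and error as zero.

Ties occur even with distinct scores: two treated units below two controls can be paired in two ways with the same total absolute difference. To make the optimum unique, we give the edge between $i<j$ the vector cost
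\[
\bigl(d(i,j),\ i+j,\ (i-j)^2,\ 2^{Ni+j}\bigr)
\]
and compare sums lexicographically.

\subsection{The match-adaptive distribution}

A \emph{cell} is a matched set or a single unmatched unit. Let $\M(\z)$ record the cells of the optimal match under $\z$ and the number of treated units in each. For pairs this is the object $(\M_{opt},\mathcal U_{opt})$ of \citet{py}. The match-adaptive distribution and p-value are
\[
\pi_\M(\z)=\PP\{\Z=\z\mid \M(\Z)=\M\},\qquad
\pma=\pi_{\M(\Z)}\{\z:T(\z,\Y)\ge T(\Z,\Y)\}.
\]
Here $\Y$ is the observed outcome vector, and the statistic $T$ may also depend on $\M$ and the covariates.

Given $\M$, an assignment is \emph{compatible} on a union $S$ of cells if matching the units of $S$ alone returns those cells, with their recorded numbers of treated units. The objective is additive and the constraints apply cell by cell. Hence an assignment compatible on $S$ is compatible on every union of cells inside $S$. We call this property \emph{heredity}.

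\section{Matching on one score: polynomial-time inference}\label{sec:one}

In this section the units have scores $s_1<\dots<s_N$, and $d(i,j)=\phi(|s_i-s_j|)$ for a nonnegative, convex, strictly increasing $\phi$. The scores need not be related to the $\lambda_i$.

\subsection{Pairs: exact sampling}

Two pairs \emph{overlap} if their score intervals intersect, and a \emph{component} is a connected component of this relation. A \emph{meta-component} is a maximal run $I$ of consecutive matched units. Let $\bar I$ consist of $I$ and its at most two unmatched neighbors. By Lemma \ref{lem:order} below, meta-components are unions of components, and all pairs in a component have the treated unit on the same side.

\medskip\noindent\textbf{Algorithm 1.} Keep the treatments of unmatched units. Separately for each meta-component $I$:
\begin{enumerate}
\item Form a proposal by keeping or reversing all treatments in each component, independently, with probabilities proportional to $\omega$.
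\item Accept the proposal if it is compatible on $\bar I$. Otherwise return to step 1.
\end{enumerate}

Step 2 is one matching problem. For absolute differences without a caliper it is simpler. All unmatched units then have the same treatment, say control. Let $\ell$ and $u$ be the lower and upper neighbors of $I$, and let its components span $[a_1,b_1],[a_2,b_2],\dots$ in increasing order. Put $\sigma_r=1$ if the proposal treats the lower unit of each pair in component $r$, and $\sigma_r=-1$ otherwise. By Lemma \ref{lem:closed}, the proposal is accepted exactly when, for all $r$,
\begin{equation}\label{eq:closed}
2\sum_{j\le r:\,\sigma_j=1}(b_j-a_j)<b_r-s_\ell,
\qquad
2\sum_{j\ge r:\,\sigma_j=-1}(b_j-a_j)\le s_u-a_r .
\end{equation}
An inequality is dropped if its neighbor is absent. Apart from ties, (\ref{eq:closed}) is a closed form for the recursive checks of \citet{py}, and Algorithm 1 is a version of their rejection sampler. Our contribution is the bound on its cost.

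\begin{proposition}\label{prop:pairs}
For pair matching on one score, with or without a caliper, Algorithm 1 returns an exact draw from $\pi_{\M(\Z)}$. For all scores and treatment probabilities, the expected total number of proposals is at most $N^2/4$, the expectation being over $\Z$ and the algorithm.

For absolute differences without a caliper, the expected number of arithmetic operations is $O(N^3)$. It is $O(N^2)$ if $\lambda_i$ is monotone in $s_i$, as in propensity score matching. It is $O(N)$ if all $\lambda_i\le1/2-\delta$ for a fixed $\delta>0$.
\end{proposition}

Acceptance probabilities can be exponentially small, but such meta-components are correspondingly unlikely to be observed. The two factors cancel in the proof (\S\ref{pf:pairs}). Repeated draws give the usual valid Monte Carlo test.

\subsection{General case: multiple controls and full matching}

A full match has no unmatched units to split the problem, so we build assignments one cell at a time. Order the cells $C_1,\dots,C_K$ by their smallest index. A \emph{state} of $C_j$ is an assignment to its units with the recorded number treated; there are at most $|C_j|$ states. A \emph{prefix} of length $j$ gives states to $C_1,\dots,C_j$. The following algorithm has a \emph{free} and an \emph{anchored} version, and uses an integer $B\ge1$.

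\medskip\noindent\textbf{Algorithm 2.} Let $\mu_0$ put mass one on the empty prefix. For $j=1,\dots,K$:
\begin{enumerate}
\item For each stored prefix $y$ and state $\xi$ of $C_j$, set $\tilde\mu_j(y,\xi)=\mu_{j-1}(y)\omega(\xi)$ if $(y,\xi)$ is compatible on $C_1\cup\dots\cup C_j$, and zero otherwise.
\item For each $\xi$ with $m_j(\xi)=\sum_y\tilde\mu_j(y,\xi)>0$, draw $B$ independent prefixes ending in $\xi$, with probabilities proportional to $\tilde\mu_j$.
\item In the anchored version only, replace a uniformly chosen one of the draws for the observed state $\Z_{C_j}$ by the observed prefix.
\item Form $\mu_j$ by giving each draw ending in $\xi$ the mass $m_j(\xi)/B$.
\end{enumerate}
Return the normalization $\hat\pi$ of $\mu_K$. If $\mu_K=0$, which can happen only in the free version, return any distribution.

\begin{proposition}\label{prop:general}
For each of the three designs on one score, with or without a caliper, Algorithm 2 solves at most $BN^2$ matching problems. Let $\hat p=\hat\pi\{\z:T(\z,\Y)\ge T(\Z,\Y)\}$ be computed from the anchored version. For all scores, treatment probabilities and $B\ge1$:
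\begin{enumerate}
\item[(a)] Under the sharp null hypothesis of no effect, $\PP\{\hat p\le\alpha\mid\M(\Z)\}\le\alpha$ for all $\alpha\in(0,1)$.
\item[(b)] For arbitrary potential outcomes, $\EE|\hat p-\pma|\le8(N^2/B)^{1/3}$.
\item[(c)] If $Q_\M$ is the law of an assignment obtained by running the free version and drawing from $\hat\pi$, then $\EE\, d_{TV}(Q_{\M(\Z)},\pi_{\M(\Z)})\le N/\sqrt{2B}$.
\end{enumerate}
\end{proposition}

Here $d_{TV}$ is total variation distance. The proof is in \S\ref{pf:general}. Validity does not depend on $B$, and part (b) holds under alternatives as well as under the null. Applying (a) to $\Y-\tau\Z$ gives confidence sets for a constant effect $\tau$.

\section{Computational limits}

\subsection{One score: the worst observed treatment}

The bound in Proposition \ref{prop:pairs} and parts (b) and (c) of Proposition \ref{prop:general} average over $\Z$. Our next result, proved in \S\ref{pf:worst}, shows why.

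\begin{proposition}\label{prop:worst}
Consider pair matching on absolute differences in the true propensity score, with rational scores, binary outcomes and the difference-in-means statistic. It is NP-hard to distinguish $\pma=1$ from $\pma\le2^{-\sqrt N}$. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples within total variation distance $0.99$ of $\pi_{\M(\Z)}$ for every observed $\Z$.
\end{proposition}

\subsection{Two covariates: a typical observed treatment}

With two covariates, averaging no longer helps. The approximate shortest independent vectors problem (SIVP) asks for $n$ linearly independent vectors in an $n$-dimensional lattice whose greatest length is within a given factor of the minimum. Its worst-case hardness for polynomial factors is a standard assumption in cryptography.

\begin{proposition}\label{prop:plane}
Consider pair matching of rational points in $\mathbb R^2$, with all $\lambda_i\in\{1/4,1/2,3/4\}$, on Euclidean distance or on Mahalanobis distance with the sample covariance matrix. Suppose that a randomized polynomial-time algorithm, given the points, the $\lambda_i$, $\Z$ and $\M(\Z)$, returns an assignment whose law $Q_\Z$ satisfies
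\[
\EE\, d_{TV}(Q_\Z,\pi_{\M(\Z)})\le0.99
\]
for every choice of points and probabilities. Then SIVP can be approximated within a factor $\tilde O(n^{3/2})$ on every lattice in randomized polynomial time.
\end{proposition}

The difficulty is that we may choose the covariates but not the treatments, so the construction must work for almost every outcome of the independent assignments. We view the optimal match as a flow and its dual variables as voltages. The match reveals the size of each flow. It does not directly reveal the direction of a flow between two zeros when the intervening units have $\lambda_i=1/2$. Such directions store a vector $x$ of signs. We arrange for the match to reveal a linear hash $\A x$ and almost nothing else about $x$. A second draw from $\pi_\M$ then gives a collision of the hash. The construction is in \S\ref{app:construction} and the proof in \S\ref{pf:plane}.

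\section{Discussion}

On one score, match-adaptive inference extends to the standard optimal designs with polynomial cost. Our sampler is exact for pairs. For the other designs it is approximate, although the test controls Type I error without approximation. We do not claim that the exponents are optimal. As in the validity result of \citet{py}, treatment probabilities are known; refitting the score on the study's own treatments is not covered.

Proposition \ref{prop:plane} is conditional on a complexity assumption and uses specially arranged covariates. It rules out a general-purpose sampler, but leaves open the case of covariates drawn from a smooth density. It also leaves room for valid tests that condition on more than the match, or that use a Markov chain as in \citet{bc}.

\appendix
\section{Additional details for the planar construction}\label{app:construction}

\subsection{The circuit and its drawing}

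Fix a large $n$. Let $m=n^2$, let $q\in[n^2,2n^2]$ be prime, and let $a_{ri}\in\{1,\dots,q\}$ be given for $1\le r\le n$ and $1\le i\le m$. Put
\[
t_0=(nm^2q)^4,\qquad k=t_0^9,\qquad L=4k+2q+2,\qquad D=10L.
\]
The circuit has nodes $g_{ri},u_{ri},v_{ri},w^+_{ri},w^-_{ri}$, and two more nodes $v_{r0},u_{r,m+1}$ in each row. We call $g_{ri}$, $v_{r0}$ and $u_{r,m+1}$ \emph{ground nodes}. The edges, called \emph{elements}, are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Element & Ends & Length\\\hline
reservoir & a ground node and its own leaf, the \emph{drain} & $D$\\
pad & $g_{ri}$ and $u_{ri}$ & $2k$\\
arm & $u_{ri}$ and $v_{ri}$ & $2a_{ri}$\\
lever & $u_{ri}$ and $w^\pm_{ri}$ & $L$\\
gauge & $v_{ri}$ and $u_{r,i+1}$, for $0\le i\le m$ & $L$\\
comparator & $v_{ri}$ and $w^\pm_{ri}$; also $w^-_{ri}$ and $w^+_{r+1,i}$ for $r<n$ & $3L$\\\hline
\end{tabular}
\end{center}
Each comparator is repeated in a \emph{bundle} of $n$ parallel copies. Gauges and comparators are \emph{meters}. Deleting the meters leaves a forest with one drain in each tree.

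The circuit is planar. Draw $u_{ri},w^+_{ri},v_{ri},w^-_{ri}$ as the left, top, right and bottom corners of a diamond, and arrange the diamonds in rows and columns. Pads and reservoirs are pendant.

Split nodes into trees to obtain a simple planar graph of maximum degree three. Such a graph has a crossing-free drawing along the edges of a square grid of polynomial size, computable in polynomial time \citep{tt}. Scale so that each \emph{grid edge} has length $10D$. For each element, choose a grid edge on its route, and place the element there as a segment of the stated length starting $4D$ from one end. Delete the part of each reservoir's route beyond its drain. Outside the elements, the drawing consists of one tree for each node, its \emph{conductor}. Call an integer point even or odd according to the sum of its coordinates. Both ends of each element are even.

\subsection{The units}

Give treated units \emph{charge} $1$ and controls charge $-1$. A unit with $\lambda_i=1/2$ is \emph{fair}. Let $W_0$ be the number of integer points in the drawing, and put $\eta=1/(10W_0)$.

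A \emph{cluster with target $c$} consists of $2|c|$ units at one point, with $\lambda_i=3/4$ if $c>0$ and $\lambda_i=1/4$ if $c<0$. Its mean charge is $c$. A \emph{buffer} at a site of an element consists of fair units at distinct rational points inside the element, all on one side of the site and within $\eta$ of it.

Place units in seven stages. In each stage, $W$ is the least odd integer exceeding $W_0$ plus the number of units from earlier stages. Whenever we discuss an element or conductor, $W$ refers to its own stage.
\begin{enumerate}
\item Each gauge gets clusters with target $W$ at positions $1/2,3/2,\dots,L-1/2$. Each comparator gets a buffer of size $W^4$ at each end, and single fair units at positions $L$ and $2L$.
\item In the conductors of $v_{ri}$ and $w^\pm_{ri}$, $1\le i\le m$, each integer point gets a cluster. Its target is $W^4$ times the degree of the point within the conductor, with sign $+$ at even points and $-$ at odd points.
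\item Each arm and lever gets a buffer of size $W^{16}$ at the end next to $u_{ri}$, and an \emph{outer} buffer of size $W^6$ at the other end.
\item The conductors of $u_{ri}$, $1\le i\le m$, are filled as in stage 2.
\item Each pad gets buffers of size $W^6$ at positions $0,2,\dots,2k-2$, measured from the end next to $u_{ri}$.
\item The conductors of ground nodes are filled as in stage 2.
\item Each reservoir gets a cluster with target $W^2$ at its ground end, and one with target $-W^3$ at its drain.
\end{enumerate}
The number of units is polynomial in $n$.

The occupied points cut the drawing into open \emph{intervals}. The \emph{sites} of an element are its ends and the positions listed above. The interval separating the units at two consecutive sites is a \emph{long gap}, and its \emph{nominal length} is the distance between those sites.

\section{Proofs of main results}

\subsection{Supporting lemmas for one score}

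The first lemma is the standard uncrossing argument; compare \citet{savje}. Say that a matched set $C$ \emph{precedes} $C'$ if its treated units have smaller indices than those of $C'$, and likewise for its controls.

\begin{lemma}\label{lem:order}
In an optimal match on one score, each matched set precedes all those with a larger smallest index. No unmatched unit lies between two units of a matched set. Overlapping pairs have their treated units on the same side.
\end{lemma}

\begin{proof}
Suppose $(t,c')$ and $(t',c)$ are edges, with treated units $t<t'$ and controls $c<c'$. Neither $(t,c)$ nor $(t',c')$ is an edge, since stars contain no path of three edges. Swap the former edges for the latter. This preserves degrees and the caliper. By convexity it does not raise the first cost coordinate. It preserves the second and lowers the third. In full matching, then delete edges joining two units of degree above one until only stars remain, which lowers the cost further. This contradicts optimality.

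Every treated--control pair within a matched set is an edge, so of any two sets one precedes the other, and it has the smaller first index. Overlapping pairs with opposite directions would give the forbidden edges.

Finally, an unmatched unit between two units of a star lies between the ends of an edge. Substituting it for the end with the same treatment shortens that edge. This is allowed for pairs, and for multiple controls, where unmatched units are controls. Full matches have no unmatched units.
\end{proof}

\begin{lemma}\label{lem:separate}
Consider a feasible set of pairs with no unmatched unit inside a pair's score interval. Count the empty run between adjacent unmatched units as a meta-component. The pairs are optimal if and only if they are optimal on every $\bar I$.
\end{lemma}

\begin{proof}
Necessity is heredity. If the pairs are not optimal, their symmetric difference with the optimum contains an improving alternating path or cycle. Among all improving paths and cycles, choose one minimizing $\sum|i-j|$ over its new edges.

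Suppose a new edge $(t,c)$ passes over an unmatched unit $u$, which by symmetry we take to be a control. Delete $(t,c)$ and attach $(t,u)$ to the piece containing $t$. A cycle becomes one alternating path, and a path becomes two, one possibly trivial. If $u$ was an end of the original path, it lies in the piece containing $c$: starting from a control, every new edge is traversed from control to treated. Thus each piece is a legitimate exchange on its own. Together they make the same change in the number of pairs as before, at smaller cost. One of them is therefore improving, which contradicts our choice.

So no edge of the path or cycle passes over an unmatched unit. Unmatched units occur only at its ends, and hence it lies in one $\bar I$.
\end{proof}

For permutations of an observed match, the conditions on empty runs hold automatically, since unmatched units keep their treatments.

\begin{lemma}\label{lem:closed}
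Use absolute differences without a caliper. Suppose the neighbors of $I$ are controls, and the pairs join the $j$th treated unit of $I$ to its $j$th control for every $j$. These pairs are optimal on $\bar I$ if and only if (\ref{eq:closed}) holds.
\end{lemma}

\begin{proof}
For a set with equally many treated units and controls, let $h(x)$ be the number of treated units minus the number of controls with score at most $x$. By Lemma \ref{lem:order} the sorted pairing is optimal on that set, and its total distance is $\int|h|$. An improving alternating path on $\bar I$ must therefore exchange one matched control $c$ for $\ell$ or $u$.

Exchanging $c$ for $\ell$ lowers $h$ by one on $[s_\ell,s_c)$. The least total distance changes by $\psi(s_c)$, where
\[
\psi(x)=x-s_\ell-2\,\bigl|\{y<x:h(y)>0\}\bigr|.
\]
The second cost coordinate falls, so the exchange improves the match exactly when $\psi(s_c)\le0$. The function $\psi$ starts at zero and increases except on components with $\sigma_r=1$, whose right ends are controls. Thus it is positive at all matched controls exactly when it is positive at all $b_r$. This is the first inequality. The argument for $u$ is its mirror image, except that the second cost coordinate rises, so equality is allowed.
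\end{proof}

The next lemma concerns all three designs. For an attainable $\M$ and $1\le j\le K$, let $\mathcal R_j(\M)$ be the set of assignments such that:
\begin{itemize}
\item they are compatible on $C_1\cup\dots\cup C_j$, and separately on the remaining cells;
\item $C_j$ precedes $C_{j+1}$, if both are matched sets.
\end{itemize}
By heredity and Lemma \ref{lem:order}, $\mathcal R_j(\M)$ contains the support of $\pi_\M$.

\begin{lemma}\label{lem:count}
$\sum_\M\sum_j\PP\{\Z\in\mathcal R_j(\M)\}\le N^2$.
\end{lemma}

\begin{proof}
Let $\z\in\mathcal R_j(\M)$ and $S=C_1\cup\dots\cup C_j$. We claim that, for some $a$ and $b$, the set $S$ consists of the first $a$ treated units and the first $b$ controls of $\z$.

As $\M$ is attainable, each unmatched unit lies above all earlier cells and below all later cells. So if $j=K$, or if $C_j$ or $C_{j+1}$ is unmatched, $S$ is an initial segment of the units. Otherwise, Lemma \ref{lem:order} orders the matched sets on each side of the cut, and $C_j$ precedes $C_{j+1}$. The claim follows by transitivity.

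Now $(\z,a,b)$ determines $S$. Matching $S$ and its complement then recovers $\M$ and $j$. Each $\z$ is thus counted at most $(N/2+1)^2\le N^2$ times.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pairs}}\label{pf:pairs}

\begin{proof}
Describe an attainable meta-component by its interval $I$, its pairing $\kappa$, and the treatments $\beta$ of its neighbors. Let $E_{I,\kappa}$ be the event that $\Z_I$ is one of its proposals. This event does not depend on $\beta$. Let $V_{I,\kappa,\beta}$ be the event that $\Z_I$, together with $\beta$, is compatible on $\bar I$. By Lemma \ref{lem:order}, $V_{I,\kappa,\beta}\subseteq E_{I,\kappa}$.

A proposal has the law of $\Z_I$ given $E_{I,\kappa}$, so an accepted proposal has its law given $V_{I,\kappa,\beta}$. By Lemma \ref{lem:separate} and independence, $\pi_\M$ is the product of these laws. This proves exactness.

The meta-component is observed with probability at most $\omega(\beta)\PP(V_{I,\kappa,\beta})$. It then needs $\PP(E_{I,\kappa})/\PP(V_{I,\kappa,\beta})$ proposals on average. The expected total is therefore at most
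\begin{equation}\label{eq:cancel}
\sum_{I,\kappa,\beta}\omega(\beta)\PP(E_{I,\kappa})\le\sum_I\sum_\kappa\PP(E_{I,\kappa}).
\end{equation}
Components occupy disjoint intervals, and reversing a whole component keeps its pairs sorted. So on $E_{I,\kappa}$, the pairing $\kappa$ is the sorted pairing of $\Z_I$. For fixed $I$ these events are disjoint. There are at most $N^2/4$ nonempty intervals of even size, which gives the bound.

For the operation counts, put $h_j=\sum_{i\le j}(2Z_i-1)$. On $E_{I,\kappa}$ with $I=\{i+1,\dots,l\}$, we have $h_l=h_i$, and the components end at the indices $j\in I$ with $h_j=h_i$. After $O(N)$ preprocessing, (\ref{eq:closed}) makes the cost of a proposal linear in the number of components. Weighting (\ref{eq:cancel}) by that number bounds the expected cost by a constant times
\[
N+\sum_{i<j\le l}\PP(h_i=h_j=h_l)\le N+N\gamma(1+\gamma),
\qquad \gamma=\max_i\sum_{j>i}\PP(h_j=h_i).
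\]
Always $\gamma\le N$. If all $\lambda_i\le1/2-\delta$, Hoeffding's inequality gives $\PP(h_j=h_i)\le e^{-2\delta^2(j-i)}$, so $\gamma=O(1)$.

If $\lambda_i$ is monotone, split the units into three runs, with $\lambda_i<1/4$, $\lambda_i\in[1/4,3/4]$ and $\lambda_i>3/4$. After first visiting a level within an outer run, the walk returns to it $O(1)$ times on average in that run, by Hoeffding's inequality. Within the middle run it returns after $t$ steps with probability $O(t^{-1/2})$, by the standard bound on atoms of a Bernoulli sum. Hence $\gamma=O(\sqrt N)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:general}}\label{pf:general}

\begin{proof}
Step $j$ makes at most $BN|C_j|$ compatibility checks, for a total of at most $BN^2$. Fix $\M$, let $\Omega$ be the support of $\pi=\pi_\M$, and put $\nu=\PP(\Z\in\Omega)$. Let $\mathbb Q$ be the law of all draws in a free run. Resampling preserves masses in expectation, so $\EE_{\mathbb Q}\,\tilde\mu_j(y)=\EE_{\mathbb Q}\,\mu_j(y)=\omega(y)$ for every compatible prefix $y$ of length $j$.

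\emph{Part (a).} Forcing a uniformly chosen draw at step $j$ to equal $y$ has likelihood ratio $\mu_j(y)/\tilde\mu_j(y)$ relative to free sampling. Along the prefixes of $\z\in\Omega$, these ratios telescope to $\mu_K(\z)/\omega(\z)$. Given $\M$, the joint law of $\Z$ and the anchored run is therefore
\begin{equation}\label{eq:joint}
\frac{\mu_K(\z)}{\nu}\,d\mathbb Q .
\end{equation}
So given the run, $\Z$ has law $\hat\pi$. Under the null $\Y$ is fixed, and $\hat p$ is an ordinary p-value for that law.

\emph{Part (c).} For $A\subseteq\Omega$ and a prefix $y$ of length $j$, let $g_j^A(y)$ be the total $\omega$-weight of the assignments to the remaining cells that complete $y$ to a member of $A$. Define
\[
H^A_j=\nu^{-1}\sum_y\mu_j(y)g^A_j(y).
\]
Then $H_0^A=\pi(A)$ and $H^A_K=\mu_K(A)/\nu$. Incompatible prefixes have no completions, so $H^A_{j-1}=\nu^{-1}\sum_y\tilde\mu_j(y)g^A_j(y)$. Thus $H^A$ is a martingale under $\mathbb Q$.

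All compatible prefixes ending in the same state $\xi$ have the same completions to members of $\mathcal R_j(\M)$. Let $\bar g_j(\xi)$ be their total weight, so that $g_j^A(y)\le\bar g_j(\xi)$. Put
\[
\rho_j=\nu^{-1}\sum_\xi m_j(\xi)\bar g_j(\xi),\qquad
R(\M)=\EE_{\mathbb Q}\sum_j\rho_j=\nu^{-1}\sum_j\PP\{\Z\in\mathcal R_j(\M)\}.
\]
Lemma \ref{lem:count} gives $\EE R(\M(\Z))\le N^2$. The value $\rho_j$ is known before the draws of step $j$. Those draws are independent, so
\begin{equation}\label{eq:var}
\operatorname{Var}(H^A_j\mid\text{past})
\le\sum_\xi\frac{m_j(\xi)}{B\nu^2}\sum_{y\text{ ending in }\xi}\tilde\mu_j(y)g_j^A(y)^2
\le\frac{\rho_jH^A_{j-1}}{B}.
\end{equation}
For a nonnegative variable $U$ with mean $u>0$, the inequality $\log x\le x-1$ gives $\EE\, U\log U\le u\log u+\operatorname{Var}(U)/u$. Applying this at each step yields
\[
\EE_{\mathbb Q}\,H_K^\Omega\log H^\Omega_K\le R(\M)/B .
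\]
By Pinsker's inequality, the law $d\mathbb Q'=H_K^\Omega\,d\mathbb Q$ satisfies
\begin{equation}\label{eq:pinsker}
d_{TV}(\mathbb Q',\mathbb Q)\le\sqrt{R(\M)/(2B)} .
\end{equation}
Under $\mathbb Q'$, a draw from $\hat\pi$ has law $\EE_{\mathbb Q}\,\mu_K/\nu=\pi$. Averaging (\ref{eq:pinsker}) over $\M$ with Jensen's inequality proves (c).

\emph{Part (b).} We may assume $\delta=(N^2/B)^{1/3}\le1$. Let $\mathcal E$ be the event $\sum_j\rho_j\le N^2/\delta$. By (\ref{eq:joint}), the anchored run has law $\mathbb Q'$ given $\M$. Markov's inequality and (\ref{eq:pinsker}) give
$\PP(\mathcal E^c)\le\delta+N/\sqrt{2B}\le2\delta$.

Now condition on $\Z$. This fixes $\Y$ and the set $A=\{\z\in\Omega:T(\z,\Y)\ge T(\Z,\Y)\}$. Anchoring replaces one draw per step by a constant. Hence (\ref{eq:var}) still holds, and $H^A_j-H^A_{j-1}$ has conditional mean at most $\rho_j/B$ in absolute value.

Stop before the first step $j$ with $\rho_1+\dots+\rho_j>N^2/\delta$ or $H^A_{j-1}>2$. Up to that time the absolute conditional means sum to at most $\delta^2$, and the conditional variances to at most $2\delta^2$. The total change $\Delta$ of the stopped process thus has $\EE|\Delta|\le3\delta$. On $\mathcal E$, either $\Delta=H^A_K-\pi(A)$ or $\Delta>1$. Therefore
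\[
\EE\bigl[\mathbf 1_{\mathcal E}\min\{1,|H^A_K-\pi(A)|\}\bigr]\le3\delta,
\]
and the same holds for $A^c=\Omega\setminus A$. Finally,
\[
\hat\pi(A)-\pi(A)=\hat\pi(A^c)\{H_K^A-\pi(A)\}-\hat\pi(A)\{H_K^{A^c}-\pi(A^c)\},
\]
and the left side is at most one in absolute value. So $\EE|\hat p-\pma|\le2\delta+3\delta+3\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:worst}}\label{pf:worst}

\begin{proof}
It is NP-complete to decide whether some subset of given positive integers $c_1,\dots,c_k$ sums to a given positive $c_0\le C=c_1+\dots+c_k$ \citep{karp}. Place $k+3$ disjoint pairs from left to right, with lengths
\[
C+c_0,\quad c_1,\ \dots,\ c_k,\quad c_0,\quad 2C,
\]
between two unmatched controls. Make all $k+4$ gaps equal, with total length $1/2$.

Let $S_r$ be the sum of the first $r$ lengths, each multiplied by its sign $\sigma_j$. Since the lengths are integers and the gaps total less than one, (\ref{eq:closed}) says that all $S_r\le0$ and $S_{k+3}=0$. This holds exactly when the first sign is $-1$, the last is $1$, and the middle lengths with sign $1$ sum to $c_0$. One solution gives sign $1$ to the middle pair of length $c_0$ alone. Every other solution gives that pair sign $-1$ and solves the subset problem.

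Put $t=2k+10$ copies side by side, sharing the separating controls, and let $\Z$ be the known solution in each copy. Then $N=t(2k+7)+1\le(t-1)^2$. By Lemmas \ref{lem:separate} and \ref{lem:closed}, the optimal match is the intended one, and the support of $\pi_\M$ is the product of the solution sets.

Rescale the scores affinely into $[1/2,1/2+1/(10N)]$ and set $\lambda_i=s_i$. The treatment odds lie in $[1,1+1/(2N)]$, so the probabilities of any two assignments differ by a factor below $2$. Give outcome $1$ to the lower unit of the distinguished pair of length $c_0$ in each copy, and outcome $0$ to all other units. Then $\Z$ uniquely maximizes the difference in means on the support.

If the subset problem has no solution, $\pma=1$. Otherwise the support has at least $2^t$ points, and $\pma\le2^{1-t}\le2^{-\sqrt N}$. In that case a sampler with error at most $0.99$ returns another support point, and so a checkable solution, with probability at least $0.01-2^{-\sqrt N}$.
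\end{proof}

\subsection{Supporting lemmas for two covariates}

We use the configuration of \S\ref{app:construction} with Euclidean distance. Limits are as $n\to\infty$, uniformly in the $a_{ri}$.

A \emph{flow} for $\z$ assigns an integer to each oriented interval, so that the net outflow from each occupied point other than a drain equals its charge. Suppose the flow is nonzero on every long gap of each arm, lever and pad. Give such a gap sign $1$ if its flow runs toward the drain of its tree, and $-1$ otherwise. Let $\sigma_{ri}$ and $\sigma^\pm_{ri}$ be the signs of the arms and levers, and let $P_{ri}$ be twice the sum of the signs in a pad. Define \emph{voltages} by $F=D$ at ground nodes and
\[
F(u_{ri})=D+P_{ri},\qquad F(v_{ri})=F(u_{ri})+2a_{ri}\sigma_{ri},\qquad F(w^\pm_{ri})=F(u_{ri})+L\sigma^\pm_{ri}.
\]
Orient each meter, and let $V$ be the voltage drop along it. For any choice of signs, $V$ is an even integer with the following properties.
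\begin{itemize}
\item For a gauge, $|V|\le4k+2q=L-2$. Its \emph{reading} is $V$.
\item For a comparator, either $|V|=L\pm2a_{ri}$, or $|V|$ is within $4k$ of $0$ or $2L$. So $|V|<L$ if the two signs it compares agree, and $L<|V|<3L$ otherwise. Its \emph{reading} says which case holds.
\end{itemize}
For a meter, let $S$ be the sum of the nominal lengths of its long gaps, each multiplied by the sign of its flow along the meter. Let $G$ be the total nominal length of its long gaps with zero flow.

\begin{definition}
An assignment is \emph{regular} if it has a flow with the following properties.
\begin{enumerate}
\item[(R1)] Every interval of a conductor carries positive flow from its even end to its odd end. Every reservoir carries positive flow to its drain, at most the drain's excess of controls.
\item[(R2)] Every long gap of an arm, lever or pad has nonzero flow.
\item[(R3)] Every meter has $|V-S|\le G-1$.
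\end{enumerate}
Deleting the intervals with zero flow splits the units into connected \emph{blocks}.
\end{definition}

\begin{lemma}\label{lem:dual}
For a regular assignment, each optimal pair lies on one grid edge and in one block. The flow in the definition is the one obtained by sending a unit of flow from each treated unit to its control. The optimal match is the union of the optimal matches of the blocks.
\end{lemma}

\begin{proof}
We construct a dual solution $f$ on the drawing. Set $f=0$ at the drains. Outside the meters, let $f$ fall with slope one in the direction of flow and be constant on intervals with zero flow. On a conductor, $f$ takes one value at even points and a value smaller by one at odd points.

Use the same slopes in each meter, except that its long gaps with zero flow get a common slope chosen to make $f$ continuous. Each buffer changes a drop in $f$ by at most $2\eta$ from its nominal value, and there are at most $W_0$ buffers. By (R3), the zero-flow long gaps must absorb a drop of absolute value at most $G-1+4\eta W_0$. Their true length is at least $G-2\eta$. So their slope is less than one in absolute value. At all occupied points other than drains, $|f-D|\le2k+4L+2<D$.

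We claim that $f(i)-f(j)\le d(i,j)$ for all units. Equality holds exactly when the units coincide, or lie on one grid edge with flow from $i$ toward $j$ on every interval between them. On one grid edge this follows from the slopes. If $d(i,j)\ge2D$, the inequality is strict because $0\le f<2D$. In the remaining case, the units lie on different grid edges, within $2D$ of their common vertex. They are then in one conductor, and $d(i,j)\ge\sqrt2>1\ge f(i)-f(j)$.

Each meter has an interval with zero flow, so the flow is supported on a forest. Decompose it into unit paths from points of positive charge to points of negative charge; (R1) ensures that the drains have enough controls. No path passes through a grid vertex, since by (R1) the flows there are all outward or all inward. Pair the ends of each path, and pair the remaining treated units with controls at their own location. This matches every treated unit, gives equality in the claim for every pair, and leaves controls unmatched only at drains.

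Its total distance is $\sum_{z_i=1}f(i)-\sum_{z_i=0}f(i)$. By the claim and $f\ge0$, this is a lower bound for every match of all treated units. So the optimal match also has equality in every pair, and leaves controls unmatched only at drains.

The flow of the optimal match thus vanishes wherever the given flow does. Cut each meter at a zero-flow interval. The difference of the two flows lives on a forest and is conserved at all but one point of each tree, so it is zero. The last assertion is heredity.
\end{proof}

In particular, for a regular assignment the match determines the absolute flow on each interval: it is the number of pairs covering that interval.

\begin{lemma}\label{lem:good}
There is a set of \emph{good} assignments, of probability $1-o(1)$, all of which are regular. Call a long gap of an arm, lever or pad \emph{isolated} if it lies between two buffers that each contain an interval with zero flow. Good assignments have these properties.
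\begin{enumerate}
\item[(a)] The long gap of each arm and lever is isolated, and its sign is that of the charge of the outer buffer.
\item[(b)] In each pad, the number $t$ of isolated gaps and the number $t^+$ of those with sign $1$ satisfy $t\ge t_0$ and $|t^+-t/2|\le t^{2/3}$.
\item[(c)] Each comparator has a zero-flow interval on each side of its three long gaps.
\item[(d)] Two good assignments with the same match have the same readings.
\end{enumerate}
\end{lemma}

\begin{proof}
Along an arm, lever or pad, let $h$ be the running sum of its own charges, counted toward the drain. This is a simple random walk. Call a buffer \emph{crossing} if $h$ takes values above $W$ and below $-W$ inside it. An assignment is good if the following hold.
\begin{enumerate}
\item[(G1)] Each cluster with target $c$ has charge within $|c|^{0.6}$ of $c$.
\item[(G2)] We have $|h|>W$ on every long gap of an arm, lever or pad. Both buffers of each arm and lever are crossing.
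\item[(G3)] For each pad and each integer $|c|\le W$, property (b) holds when the flow toward the drain is $h+c$.
\item[(G4)] Each bundle has a comparator whose two single units have equal charge. In each comparator buffer, the running charge counted from the inner side reaches both $2$ and $-2$.
\end{enumerate}

\emph{Probability.} Hoeffding's inequality gives (G1), since there are $O(W_0)$ clusters and all targets have $|c|\ge W_0$. For $x\ge1$, a simple random walk of $T$ steps ends in $[-x,x]$ with probability $O(x/\sqrt T)$, and stays at or below $x$ with probability $O(x/\sqrt T)$. So each of the $O(W_0)$ conditions on gaps and buffers in (G2) and (G4) fails with probability $O(W^{-2})$. Each of the $O(nm)$ bundles fails with probability $2^{-n}$.

For (G3), extend the walk of a pad indefinitely. Start a trial at a zero of $h$, and call it successful if the next two complete buffers are crossing. Buffers have $W^6$ steps, so by the central limit theorem this has conditional probability at least an absolute positive constant. Start the next trial at the first zero at least $3W^6$ steps later. After $3W^6$ steps, $\EE|h|=O(W^3)$. The further wait therefore exceeds $t_0^6$ buffers with probability $O(t_0^{-3})$.

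Hence, with probability $1-O(1/t_0)$, the first $t_0^2$ trials fit into the $k=t_0^9$ buffers and at least $t_0$ succeed. Each success gives a different gap that is isolated for all $|c|\le W$.

For fixed $c$, condition on the path $|h+c|$. Its excursions between zeros have independent fair signs, and different isolated gaps lie in different excursions. Thus
\[
\PP(t\ge t_0,\ |t^+-t/2|>t^{2/3})\le2\exp(-2t_0^{1/3}).
\]
There are polynomially many values of $c$, and $nm=o(t_0)$ pads. Union bounds give (G3).

\emph{Regularity.} Compute voltages from the signs of $h$ on the long gaps. In each meter we choose a long gap with zero flow, and conservation determines its other flows.

In a gauge, choose the gap centered at position $(L-V)/2$. All cluster charges are positive, so every other flow is nonzero and points away from this gap. Then $S=V$ and $G=1$.

In a comparator whose single units have charges $e_1,e_2$, the long gaps carry flows $j$, $j+e_1$ and $j+e_1+e_2$. If $e_1=e_2$, three values of $j$ produce a zero. They give
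\[
(S-G,S+G)=(-3L,-L),\quad(-L,L),\quad(L,3L),
\]
and a flow of size two occurs just in the first and third cases. If $e_1\ne e_2$, two values of $j$ produce a zero. They give $(-3L,-L)$ and $(-L,3L)$, or the mirror images, and no flow of size two. Choose the case whose range contains $V$. Then (R3) holds.

Cut each meter at a zero-flow gap. In the resulting forest, let the flow toward the drain through each interval be the total charge on its far side. In an arm, lever or pad this is $h+c$, where $c$ is a charge from earlier stages, so $|c|<W$. By (G2), the signs are those we used, and (R2) holds.

In a conductor, the targets alone give flow $W^4$ from even to odd on each interval. Deviations from the targets and units of earlier stages change this by at most $W_0(4W^4)^{0.6}+W<W^4$. A reservoir carries flow $(1+o(1))W^2$ to a drain with $(1+o(1))W^3$ excess controls. This proves (R1).

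Properties (a)--(c) follow from (G2)--(G4). For (d), the reading of a gauge is determined by the position of its zero-flow gap. The reading of a bundle is determined by whether one of its long gaps has flow of size two. The match determines both.
\end{proof}

For a regular assignment, define
\[
x_i=\sigma_{1i},\qquad A_{ri}=a_{ri}\sigma_{ri}\sigma_{1i},
\]
and define $x$ and $\A$ arbitrarily for other assignments. The comparator readings determine $\A$. Given these readings, each $x\in\{-1,1\}^m$ corresponds to exactly one choice of arm and lever signs. Up to orientation, the gauge readings are
\begin{equation}\label{eq:gauge}
P_{r,i+1}-P_{ri}-2A_{ri}x_i,\qquad 0\le i\le m,
\end{equation}
where $P_{r0}=P_{r,m+1}=0$ and the last term is absent for $i=0$. Summing over $i$ shows that the readings determine $\A x$.

\begin{lemma}\label{lem:collision}
Given $\Z$, draw $\Z^*$ from $\pi_{\M(\Z)}$, and let $x^*$ be its sign vector. With probability $1-o(1)$, both assignments are good, $\A x^*=\A x$, and $x^*\ne x$.
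\end{lemma}

\begin{proof}
Marginally $\Z^*$ has the law of $\Z$, so both are good with probability $1-o(1)$. Lemma \ref{lem:good}(d) then gives $\A x^*=\A x$. It remains to bound $\PP(x^*=x)$.

For a regular assignment, call the following sets \emph{movable}: the block of each isolated gap, and the \emph{core} of each comparator, meaning the units between its first and last zero-flow intervals. These sets are disjoint, consist of fair units, and are determined by the match. Call two regular assignments equivalent if they have the same match and readings and differ by reversing the treatments in some movable sets. Put each other assignment in a class of its own. All members of a class have the same probability.

Fix the class of a good assignment, and reverse some movable sets. Negating the flow within those sets gives a flow for the new assignment, with the same blocks. We claim that the new assignment is in the class exactly when its signs give the old readings and all comparators satisfy (R3).

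If these conditions hold, the new assignment is regular. Reversing every treatment in a block does not change that block's optimal match, because costs are symmetric. So the match is unchanged, by Lemma \ref{lem:dual}. Conversely, the regular flow of a member of the class is the flow of its match, which is the negated flow just described. This proves the claim.

By Lemma \ref{lem:good}(c), reversing a core replaces $S$ by $-S$. For a comparator, the ends of the ranges $(\pm S-G,\pm S+G)$ lie in $\{\pm L,\pm3L\}$. So the number of orientations of its core satisfying (R3) is constant for $|V|<L$. By symmetry it is also constant for $L<|V|<3L$. It thus depends only on the reading. Consequently, within the class, the signs of the isolated gaps are uniform over all choices giving the old readings.

By (\ref{eq:gauge}), a sign vector $x'$ gives the old readings exactly when $\A x'=\A x$ and each $P_{ri}$ changes by $4\Delta_{ri}$, where
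\[
\Delta_{ri}=\tfrac12\sum_{j<i}A_{rj}(x'_j-x_j),\qquad |\Delta_{ri}|\le mq .
\]
Changing one pad sign from $-1$ to $1$ raises $P_{ri}$ by four. So on the set $\{x':\A x'=\A x\}$, the conditional probability of $x'$ is proportional to
\[
\prod_{r,i}\binom{t_{ri}}{t^+_{ri}+\Delta_{ri}},
\]
where $t_{ri},t^+_{ri}$ are the counts of Lemma \ref{lem:good}(b). In the range involved, consecutive binomial coefficients have ratio $1+O(t_0^{-1/3})$. The product therefore varies with $x'$ by a factor $\exp\{O(nm^2q\,t_0^{-1/3})\}=1+o(1)$. Each value of $x'$ has conditional probability at most
\begin{equation}\label{eq:atom}
\frac{1+o(1)}{|\{x'\in\{-1,1\}^m:\A x'=\A x\}|}.
\end{equation}

The outer buffers of the arms have odd size, so their charges have independent fair signs. For $\A$ and $x$ computed from those signs, $x$ is uniform and independent of $\A$. The vector $\A x$ takes at most $(2mq+1)^n$ values. Hence the expectation of (\ref{eq:atom}) over good assignments is at most $(1+o(1))(2mq+1)^n2^{-m}=o(1)$. Since the class determines the match, Jensen's inequality gives
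\[
\PP(x^*=x)=\EE\sum_y\PP(x=y\mid\M)^2\le\EE\max_y\PP(x=y\mid\text{class})=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:plane}}\label{pf:plane}

We use the following result of \citet{gpv}, which refines \citet{ajtai} and \citet{mr}. Let $m$ and $\beta$ be polynomially bounded in $n$, and let $q$ be a prime with $q/(\beta\sqrt{n\log n})\to\infty$. Suppose a polynomial-time algorithm, given a uniform $\bar\A\in\mathbb Z_q^{n\times m}$, finds with non-negligible probability a nonzero integer vector $e$ with $\bar\A e\equiv0\pmod q$ and $\|e\|_2\le\beta$. Then SIVP can be approximated within a factor $\beta\,\tilde O(\sqrt n)$ on every lattice in randomized polynomial time. We take $m$ and $q$ as in \S\ref{app:construction}, and $\beta=n$.

\begin{proof}
First consider Euclidean distance. Given $\bar\A$, draw independent fair signs $\sigma_{ri}$, and choose $a_{ri}\in\{1,\dots,q\}$ with
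\[
a_{ri}\equiv\sigma_{ri}\sigma_{1i}\bar A_{ri}\pmod q .
\]
Since $\bar\A$ is uniform, the $a_{ri}$ are independent of the signs. Build the configuration and draw independent treatments. Then reverse the outer buffer of each arm, if necessary, so that its charge has sign $\sigma_{ri}$. Given the configuration, the resulting $\Z$ has exactly the required law. When it is good, $\A\equiv\bar\A\pmod q$.

Compute the best match among those whose pairs each lie on one grid edge. This takes polynomial time, because these distances are rational. By Lemma \ref{lem:dual}, the result is $\M(\Z)$ when $\Z$ is good.

Run the supposed sampler, and read $x'$ from the outer buffers of the first-row arms in its output. By Lemma \ref{lem:collision} and the bound on total variation, with probability at least $0.01-o(1)$ we have $x'\ne x$ and $\bar\A x'\equiv\bar\A x\pmod q$. Then $e=(x-x')/2$ is nonzero, satisfies $\bar\A e\equiv0\pmod q$, and has $\|e\|_2\le\sqrt m=n$. The cited result completes the Euclidean case.

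For Mahalanobis distance, use four disjoint copies of the configuration on the same grid, related by quarter turns about the origin, with independent treatments. The sample covariance matrix is a multiple of the identity, so the Mahalanobis and Euclidean matches agree. Lemmas \ref{lem:dual} and \ref{lem:good} apply to the union without change. The classes in Lemma \ref{lem:collision} that contain a good assignment are products over the copies, so that lemma holds with $x$ and $\A$ read from the first copy. The same reduction applies.
\end{proof}

\end{document}
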